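\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Second-Order Elliptic Integro-Differential Equations:\\
Comparison Without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.} We study the comparison principle in $\R^d$ for fully nonlinear, degenerate elliptic, second-order equations that depend strictly on a L\'evy--It\^o operator. For heavy-tailed kernels, such as that of the fractional Laplacian, we prove it with no growth condition: it is enough that the nonlocal term be defined. Among radially nonincreasing kernels with a log-convex tail, we determine exactly those which have this property. The kernel must have no exponential moment and, if $d\ge2$, it must satisfy a Keller--Osserman type condition at the origin. When either condition fails, uniqueness already fails for classical solutions of a linear equation.
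\end{quote}

\section*{Introduction}

This paper is concerned with unbounded viscosity solutions of
\begin{equation}\label{eq}
F(x,u,\nabla u,D^2u,\I[u](x))=0\quad\text{in }\R^d,
\end{equation}
where $F$ is degenerate elliptic and
\[
\I[u](x)=\int\big(u(x+j(x,z))-u(x)-\nabla u(x)\cdot j(x,z)\un_B(z)\big)\,\mu(dz).
\]
Barles and Imbert \cite{BI} gave a notion of solution and a Jensen--Ishii lemma that allow arbitrary growth at infinity, but their comparison principle \cite[Theorem~3]{BI} is for bounded functions. For local equations some restriction is unavoidable, since $e^{x_1}$ solves $u-\Delta u=0$. A nonlocal equation, however, has a meaning only if $u$ is integrable against the tail of the jumps. We ask when this requirement alone implies comparison.

\medskip
For fully nonlinear second-order equations, the results we know of assume a pointwise bound. Jakobsen and Karlsen \cite{JK} treat subquadratic solutions, and Hollender \cite{Ho} treats polynomial growth under moment conditions. For semilinear systems with bounded jumps, Barles, Buckdahn and Pardoux \cite{BBP} reach a growth of order $e^{A\log^2|x|}$, and they allow unbounded coefficients, which we do not. The works \cite{GMS,CLLT} extend the admissible dependence of the jumps on $x$, for bounded solutions. The closest nonlinear result is due to Alibaud and Imbert \cite{AI}. They handle locally bounded data that are only integrable at infinity, for fractional parabolic equations with a first-order Hamiltonian.

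More is known for linear equations. We refer to \cite{BPSV,BCF,GQSV} for nonlocal heat equations, to \cite{PV,MP,BMP} for uniqueness in weighted Lebesgue spaces, and to \cite{GK} for Liouville theorems. Duality and the Fourier transform, which are the main tools there, are not available for \eqref{eq}.

\medskip
Our main result, Theorem~\ref{main}, answers the question when the jump laws are comparable to a radially nonincreasing kernel $K$ with a log-convex tail. Comparison holds for every admissible $F$, with no growth condition, \emph{if and only if} $K$ has no exponential moment and, when $d\ge2$,
\[
\int_0^1\frac{dr}{r\sqrt{H(r)}}<\infty,\qquad H(r)=\int\min\Big(1,\frac{|y|^2}{r^2}\Big)K(y)\,dy .
\]
Stable kernels of every order satisfy both conditions. So uniqueness at infinity depends on the singularity of the kernel at the origin, as well as on its tail. The hypothesis on the shape of the tail cannot be removed: we show that an arbitrarily slowly divergent perturbation of a stable kernel may destroy uniqueness. For an arbitrary L\'evy measure, Theorem~\ref{second} gives comparison in weighted classes. It contains \cite[Theorem~3]{BI} under the structure condition (A3-1) of that paper.

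Two difficulties have to be overcome:
\begin{itemize}
\item an integrable subsolution may be very large on thin sets, and the second-order terms, although they may degenerate, are of higher order than $\I$;
\item the barrier $1/K$ is not integrable against $K$, so that it cannot be inserted in the equation.
\end{itemize}
The first is handled by a local maximum principle. Its proof adapts the nonlocal Aleksandrov--Bakelman--Pucci argument of Caffarelli and Silvestre \cite[Section~8]{CS}, in the form of sliding paraboloids \cite{Sa}. For the second, we use exponential barriers for short jumps and integrability for long ones, along a well-chosen sequence of scales. That heavy tails always possess good scales is an idea of Foss and Korshunov \cite{FK}. The preliminary reduction to an inequality for $u-v$ is classical, see \cite{BBP}.

\medskip
Section~\ref{s1} contains the assumptions and the notion of solution, and Section~\ref{s2} gives examples. The inequality for $u-v$ is derived in Section~\ref{s3} and the local maximum principle in Section~\ref{s4}. The comparison principles and the counterexamples are in Section~\ref{s5}.

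\medskip\noindent\textbf{Notation.} We write $B(x,r)$ for open balls, $B_r=B(0,r)$, $B=B_1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a symmetric matrix $X$, $\|X^+\|$ is the positive part of its largest eigenvalue. The abbreviations usc and lsc stand for upper and lower semicontinuous.

\section{Nonlocal operators and solutions of arbitrary growth}\label{s1}

\subsection{Assumptions}

Throughout, $\mu$ is a nonnegative Borel measure on $\R^d\setminus\{0\}$ with $\int\min(1,|z|^2)\,\mu(dz)<\infty$, and $j$ is Borel. The function $F(x,r,p,X,l)$ is continuous and nonincreasing in $X$ and in $l$.
\begin{itemize}
\item (A1) $|j(x,z)|\le\bar c|z|$. The map $x\mapsto j(x,\cdot)$ is locally Lipschitz with values in $L^2(B,\mu)$, and continuous in $\mu$-measure on $\R^d\setminus B$.
\item (A2) For some $\gamma>0$, $F(x,r,p,X,l)-\gamma r$ is nondecreasing in $r$.
\item (A3) For each $R>0$ there is a modulus $\omega_R$ such that
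\[
F\Big(y,r,\frac{x-y}\eps,Y,l\Big)-F\Big(x,r,\frac{x-y}\eps,X,l\Big)\le\omega_R\Big(|x-y|+\frac{|x-y|^2}\eps\Big)
\]
whenever $|x|,|y|,|r|\le R$, $l\in\R$, $\eps>0$ and $\diag(X,-Y)\le\frac1\eps\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$.
\item (A4) $F$ is uniformly continuous in $(p,X,l)$, uniformly in $(x,r)$.
\end{itemize}
These follow from the standing bound on $j$ and assumptions (A1), (A2), (A3-1), (A4) of \cite{BI}. To obtain the uniform continuity in $(p,X)$, let $y\to x$ and $\eps\to0$ in (A3-1) with $(x-y)/\eps$ fixed. The next assumption says that the nonlocal term is really present.
\begin{itemize}
\item (A5) For some $\lambda>0$, $F(x,r,p,X,l)+\lambda l$ is nonincreasing in $l$.
\end{itemize}
When (A5) is not assumed, we set $\lambda=0$.

A \emph{profile} is a nonincreasing function $K:(0,\infty)\to(0,\infty)$ such that $\int\min(1,|y|^2)K(y)\,dy<\infty$, where $K(y)$ means $K(|y|)$. We write $\I_K$ for the operator with $j(x,z)=z$ and $\mu=K\,dz$. Let $\nu_x$ be the image of $\mu$ under $j(x,\cdot)$, restricted to $\R^d\setminus\{0\}$.
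\begin{itemize}
\item (K1) For some $\Lambda\ge1$ and all $x$, $\Lambda^{-1}K\,dy\le\nu_x\le\Lambda K\,dy$.
\item (K2) There is a concave $g:[0,\infty)\to[0,\infty)$ such that $Ke^{g}$ lies between two positive constants on $[1,\infty)$.
\end{itemize}
We set $L^1_g=L^1(\R^d,e^{-g(|x|)}dx)$. Such a $g$ is nondecreasing and subadditive, so
\begin{equation}\label{sub}
e^{-g(|y|)}\le e^{g(|x|)}e^{-g(|x+y|)}.
\end{equation}
With $H$ as in the introduction, the two conditions of the main theorem are
\begin{itemize}
\item (K$_\infty$) $\int_{|y|>1}e^{\xi|y|}K(y)\,dy=\infty$ for every $\xi>0$;
\item (K$_0$) $\int_0^1 r^{-1}H(r)^{-1/2}\,dr<\infty$.
\end{itemize}
Under (K2), condition (K$_\infty$) means that $g(r)/r\to0$ as $r\to\infty$.

\subsection{Viscosity solutions}

Let $\C$ be the set of locally bounded Borel functions $f\ge0$ such that
\[
\lim_{N\to\infty}\ \sup_{|x|\le R}\int_{|z|>N}f(x+j(x,z))\,\mu(dz)=0\quad\text{for every }R>0.
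\]
Under (A1), (K1) and (K2), this is no restriction. Indeed, if the integral is finite for one $x$ and one $N$, then $f\in L^1_g$ by \eqref{sub}. Conversely, if $f\in L^1_g$, then for $S\ge R+1$ the integral is at most
\[
\mu(\{|z|>N\})\sup_{B_{R+S}}f+Ce^{g(R)}\int_{|y|\ge S-R}fe^{-g}\,dy,
\]
so $f\in\C$. Next, put
\[
\I[x,p,u]=\int\big(u(x+j(x,z))-u(x)-p\cdot j(x,z)\un_B(z)\big)\,\mu(dz).
\]
If $u$ is usc, $u^+\in\C$, $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$, then $\I[x,\nabla\phi(x),u]$ is well defined in $[-\infty,\infty)$.

\begin{defi}
An usc function $u:\R^d\to\R$ with $u^+\in\C$ is a \emph{subsolution} of \eqref{eq} if
\[
F(x,u(x),\nabla\phi(x),D^2\phi(x),l)\le0
\]
whenever $\phi\in C^2$, $u-\phi$ has a local maximum at $x$, and $l$ is a real number with $l\ge\I[x,\nabla\phi(x),u]$. \emph{Supersolutions} are lsc functions $v$ with $v^-\in\C$ that satisfy the symmetric condition at local minima.
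\end{defi}

This is \cite[Definition~2]{BI}, with the cut-off parameter sent to $0$ by monotone convergence as in \cite[Proposition~2]{BI}.

\section{Examples}\label{s2}

The stable profile $K_\sigma(r)=r^{-d-\sigma}$, $0<\sigma<2$, satisfies (K2), (K$_\infty$) and (K$_0$). Take $\mu=K_\sigma\,dz$ and $j(x,z)=\Sigma(x)z$, where $\Sigma$ is locally Lipschitz and $\Sigma,\Sigma^{-1}$ are bounded. Then (A1) and (K1) hold, and $L^1_g$ is the usual space defined by $\int|u|\langle x\rangle^{-d-\sigma}dx<\infty$. A typical equation is
\[
u+\sup_\alpha\inf_\beta\big\{-\operatorname{tr}(\tau_{\alpha\beta}\tau_{\alpha\beta}^TD^2u)-b_{\alpha\beta}\cdot\nabla u\big\}-\I[u]=f(x).
\]
It satisfies (A2)--(A5) if $\tau_{\alpha\beta},b_{\alpha\beta}$ are bounded and locally Lipschitz, uniformly in $\alpha,\beta$, and $f$ is any continuous function.

Every profile with $K(2r)\ge e^{-C}K(r)$ for $r\ge1$ satisfies (K2) and (K$_\infty$). Indeed, $g_0=-\log K$ then satisfies $g_0(t)\le g_0(r)+C+Ct/r$ for $t,r\ge1$. The infimum of the right-hand side over $r$ is concave in $t$ and lies between $g_0$ and $g_0+2C$. The tails $e^{-r^\beta}$, $0<\beta<1$, and $e^{-r/\log r}$ also satisfy both conditions. Tempered stable tails satisfy (K2) but not (K$_\infty$).

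Finally, if $K(r)=r^{-d}\log^\beta(1/r)$ near $0$ with $\beta\ge0$, then $H(r)$ is comparable to $\log^{\beta+1}(1/r)$. In this case (K$_0$) holds if and only if $\beta>1$.

\section{The difference of a subsolution and a supersolution}\label{s3}

We use the nonlocal Jensen--Ishii lemma in the following form. It is contained in \cite[Lemma~1]{BI}, together with the remark after it and \cite[Proposition~3]{BI}.

\begin{lem}\label{JI}
Let $u$ and $-v$ be usc, let $\Phi\in C^2(\R^{2d})$, and let $(\bar x,\bar y)$ be a local maximum point of $u(x)-v(y)-\Phi(x,y)$. Write $\nabla\Phi(\bar x,\bar y)=(p,-q)$. For each $\alpha>0$ there are matrices with $\diag(X,-Y)\le D^2\Phi(\bar x,\bar y)+\alpha I$, constants $C,r>0$, and sequences
\[
(x_k,u(x_k),p_k,X_k)\to(\bar x,u(\bar x),p,X),\qquad(y_k,v(y_k),q_k,Y_k)\to(\bar y,v(\bar y),q,Y),
\]
such that $(p_k,X_k)$ is a superjet of $u$ at $x_k$, $(q_k,Y_k)$ is a subjet of $v$ at $y_k$, and, for $|\zeta|\le r$,
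\[
u(x_k+\zeta)\le u(x_k)+p_k\cdot\zeta+C|\zeta|^2,\qquad v(y_k+\zeta)\ge v(y_k)+q_k\cdot\zeta-C|\zeta|^2.
\]
\end{lem}

We also use Fatou's lemma in this form: if $\limsup f_k\le f$ $\mu$-a.e., with $f^+$ integrable, if $f_k\le C_N\min(1,|z|^2)$ on each $B_N$, and if $\sup_k\int_{|z|>N}f_k^+\,d\mu\to0$ as $N\to\infty$, then $\limsup\int f_k\,d\mu\le\int f\,d\mu$.

Suppose that $u$ is a subsolution and $v$ a supersolution in Lemma~\ref{JI}. By (A1), along a subsequence $j(x_k,\cdot)\to j(\bar x,\cdot)$ a.e., and Fatou's lemma gives $\limsup\I[x_k,p_k,u]\le\I[\bar x,p,u]$. The argument for $v$ is symmetric. Passing to the limit in the viscosity inequalities, we get
\begin{equation}\label{visc}
F(\bar x,u(\bar x),p,X,l_1)\le0\le F(\bar y,v(\bar y),q,Y,l_2)
\end{equation}
for all real $l_1\ge\I[\bar x,p,u]$ and $l_2\le\I[\bar y,q,v]$.

\begin{prop}\label{lin}
Assume (A1)--(A4). Let $u$ be a subsolution, $v$ a supersolution, $\eta>0$ and $w=(u-v-\eta/\gamma)^+$. There is $L>0$ such that, with $G(l)=Ll^+-\lambda l^-$,
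\begin{equation}\label{ext}
\gamma w(x)\le L|\nabla\phi(x)|+L\|(D^2\phi(x))^+\|+G\big(\I[x,\nabla\phi(x),w]\big)
\end{equation}
whenever $\phi\in C^2$, $w-\phi$ has a local maximum at $x$ and $w(x)>0$. Here $G(-\infty)$ is understood as a limit.
\end{prop}

\begin{proof}
A uniformly continuous function on a vector space has a modulus bounded by $\eta+Lt$ for some $L$. By (A4) and the monotonicity of $F$, it follows that
\begin{equation}\label{Lip}
F(x,r,p',X',l')-F(x,r,p,X,l)\le\eta+L|p-p'|+L\|(X-X')^+\|+G(l-l').
\end{equation}
Let $x_0$ be a point as in the statement. Then $u-v-\phi$ has a local maximum at $x_0$, and $\I[x_0,\nabla\phi(x_0),u-v]\le\I[x_0,\nabla\phi(x_0),w]$. Adding $|x-x_0|^4$ to $\phi$, we make this maximum strict on $\overline B(x_0,2r)$ for some $r>0$. Let $(x_\eps,y_\eps)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{2\eps}-\phi(x)
\]
over $\overline B(x_0,2r)^2$. As usual \cite{CIL}, $x_\eps,y_\eps\to x_0$, $|x_\eps-y_\eps|^2/\eps\to0$, $u(x_\eps)\to u(x_0)$ and $v(y_\eps)\to v(x_0)$. Put $q=(x_\eps-y_\eps)/\eps$, $p=q+\nabla\phi(x_\eps)$, $j_1=j(x_\eps,z)$, $j_2=j(y_\eps,z)$ and
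\[
f_\eps=u(x_\eps+j_1)-v(y_\eps+j_2)-u(x_\eps)+v(y_\eps)-\nabla\phi(x_\eps)\cdot j_1\un_B(z).
\]
Fix $\delta\in(0,1)$ with $\bar c\delta\le r$, and let $e_\eps=\big(q\cdot(j_1-j_2)+|j_1-j_2|^2/(2\eps)\big)\un_{B_\delta}(z)$. For small $\eps$, maximality gives $f_\eps-e_\eps\le C|z|^2$ on $B_\delta$. Moreover,
\begin{multline*}
\I[x_\eps,p,u]-\I[y_\eps,q,v]=\int(f_\eps-e_\eps)\,d\mu\\
+\int_{B_\delta}\frac{|j_1-j_2|^2}{2\eps}\,d\mu-\int_{B\setminus B_\delta}q\cdot(j_1-j_2)\,d\mu .
\end{multline*}
By (A1), $q\cdot(j_1-j_2)\to0$ in $L^2(B,\mu)$ and $|j_1-j_2|^2/\eps\to0$ in $L^1(B,\mu)$. So the last two integrals tend to $0$. Along a subsequence, $e_\eps\to0$ and $j_1,j_2\to j(x_0,\cdot)$ a.e. Fatou's lemma then yields
\[
\limsup\big(\I[x_\eps,p,u]-\I[y_\eps,q,v]\big)\le\I[x_0,\nabla\phi(x_0),w].
\]

Fix a real number $m>\I[x_0,\nabla\phi(x_0),w]$ and apply Lemma~\ref{JI} with $\alpha=\eps$. For small $\eps$, we can choose $l_1,l_2$ in \eqref{visc} with $l_1-l_2=m$. The matrices $X'=X-D^2\phi(x_\eps)-\eps I$ and $Y'=Y+\eps I$ satisfy the inequality in (A3). We use (A2) and \eqref{visc}, then (A4) and (A3), and finally \eqref{Lip}:
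\begin{align*}
\gamma(u(x_\eps)-v(y_\eps))&\le F(y_\eps,v(y_\eps),q,Y,l_2)-F(x_\eps,v(y_\eps),p,X,l_1)\\
&\le F(x_\eps,v(y_\eps),q,X',l_2)-F(x_\eps,v(y_\eps),p,X,l_1)+o(1)\\
&\le\eta+L|\nabla\phi(x_0)|+L\|(D^2\phi(x_0))^+\|+G(m)+o(1).
\end{align*}
We conclude by letting $\eps\to0$ and then $m\downarrow\I[x_0,\nabla\phi(x_0),w]$.
\end{proof}

From now on, ``$w$ satisfies \eqref{ext}'' means that $w\in\C$ is usc and has the property stated in Proposition~\ref{lin}.

\section{A local maximum principle}\label{s4}

\begin{prop}\label{lmp}
Assume (A1), (K1), (K2), $\lambda>0$ and, if $d\ge2$, (K$_0$). If $w$ satisfies \eqref{ext}, then
\[
w(x)\le C\int w(x+y)e^{-g(|y|)}\,dy\quad\text{for all }x\in\R^d,
\]
with $C$ independent of $x$ and $w$.
\end{prop}

Inequality \eqref{ext} is positively homogeneous, and the constants below do not change under translations. So we assume in this section that $\int we^{-g}\le1$, and we prove that $w(0)\le C$. Since $K$ is nonincreasing, $K(\rho)\le C\rho^{-d-2}$ for $\rho\le1$. With \eqref{sub}, this gives
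\begin{equation}\label{mass}
\int_{B_4}w\le C,\qquad\int_{|y|>\rho}w(x+y)K(y)\,dy\le C\rho^{-d-2}\quad(|x|\le2,\ 0<\rho\le1).
\end{equation}

\subsection{A growth lemma}

For $M\ge1$ and a constant $A>0$, set $r(M)=M^{-1/(3d)}$ and $\ell(M)=A\,H(r(M))^{-1/2}$.

\begin{lem}\label{growth}
Under (K$_0$), there are $A$ and $M_0$ with the following property. If $|x_0|\le1$ and $w(x_0)=M\ge M_0$, then $w>2M$ at some point of $\overline B(x_0,\ell(M))$.
\end{lem}

\begin{proof}
Write $r=r(M)$ and $\ell=\ell(M)$, and take $A^2\ge8H(1)$. Since $H(t)\le H(1)/t^2$ for $t\le1$, we have $\ell\ge r$. By (K$_0$), $H(0^+)=\infty$, so $\ell\le1$ once $M_0$ is large in terms of $A$. The constants $C$ below do not depend on $A$ or $M$. Suppose that $w\le2M$ on $\overline B(x_0,\ell)$.

\emph{Step 1: contact points.} For $|q|\le M/\ell$, let $x_q$ maximize $w-P_q$ over $\overline B(x_0,\ell)$, where
\[
P_q(x)=8M\ell^{-2}|x-x_0|^2+q\cdot(x-x_0).
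\]
The maximum is at least $M$. We have $P_q\ge-M/32$ everywhere and $P_q>M$ for $|x-x_0|\ge\ell/2$. Hence $|x_q-x_0|<\ell/2$ and, for $|y|\le\ell/2$,
\begin{equation}\label{def}
D_q(y):=(w-P_q)(x_q)-(w-P_q)(x_q+y)\ge0,\qquad w(x_q+y)\ge\frac M2-D_q(y).
\end{equation}
The vector $p=\nabla P_q(x_q)$ satisfies $|p|\le9M/\ell$. As $\lambda>0$, inequality \eqref{ext} gives $\I[x_q,p,w]\ge-CM\ell^{-2}$.

Write $j=j(x_q,z)$. If $|j|\le\ell/2$, the integrand of $\I[x_q,p,w]$ equals
\[
-D_q(j)+8M\ell^{-2}|j|^2+p\cdot j\,\un_{\{|z|\ge1\}}\le-D_q(j)+CM\ell^{-2}\min(1,|z|^2).
\]
If $|j|>\ell/2$, it is at most
\[
w(x_q+j)+|p||j|\un_B(z)\le w(x_q+j)+CM\ell^{-2}\min(1,|z|^2).
\]
By (K1), \eqref{mass} and $\ell^{-d}\le r^{-d}\le M$, we obtain
\[
\int_{B_{\ell/2}}D_q\,K\,dy\le C_1M\ell^{-2}.
\]

\emph{Step 2: a good radius.} We have
\[
\int_{B_{\ell/2}}\min\Big(1,\frac{|y|^2}{r^2}\Big)K\,dy\ge H(r)-H(\ell/2)\ge\frac{A^2-4H(1)}{\ell^2}\ge\frac{A^2}{2\ell^2}.
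\]
Put $\kappa=2C_1/A^2$. Then $D_q-\kappa M\min(1,|y|^2/r^2)$ has a nonpositive integral against $K\un_{B_{\ell/2}}$. This weight is a superposition of indicator functions of balls centered at $0$. So there is $\rho_q\in(0,\ell/2]$ such that
\begin{equation}\label{avg}
\frac1{|B_{\rho_q}|}\int_{B_{\rho_q}}D_q\,dy\le\kappa M\min\Big(1,\frac{\rho_q^2}{r^2}\Big).
\end{equation}

\emph{Step 3: nearby contact points have nearby slopes.} Let $W=w-P_0$ and $\zeta=x_{q'}-x_q$. The maximality of $x_{q'}$ and then of $x_q$ gives, for $|y|\le\ell/2$,
\[
W(x_q+y)\le W(x_{q'})+q'\cdot(y-\zeta)\le W(x_q)+q\cdot\zeta+q'\cdot(y-\zeta).
\]
That is, $D_q(y)\ge(q-q')\cdot(y-\zeta)$. If $|\zeta|\le\rho_q/2$, then $D_q\ge|q-q'|\rho_q/4$ on a fixed proportion of $B_{\rho_q}$, and \eqref{avg} gives $|q-q'|\le C_2\kappa M\rho_q/r^2$. We now fix $A$ so large that $C_2\kappa<1$ and $\kappa\le4^{-d-1}$. Then
\begin{equation}\label{slope}
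|x_{q'}-x_q|\le\rho_q/2\quad\Longrightarrow\quad|q-q'|<M\rho_q/r^2.
\end{equation}

\emph{Step 4: covering.} By Vitali's lemma there are disjoint balls $B(q_i,M\rho_i/r^2)$, with $\rho_i=\rho_{q_i}$, whose fivefold dilations cover $\overline B_{M/\ell}$. Since $\ell\le1$, it follows that $\sum_i\rho_i^d\ge5^{-d}r^{2d}$.

The balls $B(x_{q_i},\rho_i/4)$ are disjoint too. Indeed, if two of them meet and $\rho_k\le\rho_i$, then \eqref{slope} gives $q_k\in B(q_i,M\rho_i/r^2)$. By \eqref{def} and \eqref{avg}, the mean of $w$ on each of them is at least $M/2-4^d\kappa M\ge M/4$. Therefore
\[
\int_{B_4}w\ge cMr^{2d}=cM^{1/3}
\]
with $c=c(d)>0$. This contradicts \eqref{mass} if $M_0$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{lmp}}

Assume first (K$_0$). Since $H$ is nonincreasing,
\[
\sum_{k\ge0}\ell(2^kM)\le CA\int_0^{r(M/2)}\frac{dt}{t\sqrt{H(t)}}<1
\]
for all $M$ larger than some $M_1\ge M_0$. If $w(0)=M>M_1$, Lemma~\ref{growth} gives, by induction, points $x_k\in B$ with $x_0=0$, $w(x_k)\ge2^kM$ and $|x_{k+1}-x_k|\le\ell(2^kM)$. This is impossible, because $w$ is locally bounded.

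Now let $d=1$. We use \eqref{mass} and the weak type $(1,1)$ inequality for the maximal function of $w\un_{B_4}$. They provide $a\in(-1,0)$ and $b\in(0,1)$ at which both $w$ and this maximal function are at most a constant $C_3$. Let $x$ maximize $w$ over $[a,b]$ and suppose that $M=w(x)>C_3$. Then $x\in(a,b)$, and \eqref{ext} with $\phi=0$ gives $\I[x,0,w]>0$. With $E=\{y:x+y\notin[a,b]\}$, assumption (K1) yields
\[
M\int_EK\,dy\le\Lambda^2\int_Ew(x+y)K(y)\,dy.
\]
Since $K$ is nonincreasing, the part of the last integral where $x+y\in(a-2,a)\cup(b,b+2)$ is at most $2C_3\int_EK$. The rest is at most $C$, by \eqref{mass}. Finally $\int_{|y|>2}K\le\int_EK<\infty$, so $w(0)\le M\le C$. \qed

\section{Application to comparison principles}\label{s5}

\subsection{Statement of the comparison principles}

\begin{thm}\label{main}
Let $K$ be a profile satisfying (K2). The following are equivalent.
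\begin{enumerate}
\item[(i)] For all $F,\mu,j$ satisfying (A1)--(A5) and (K1), every subsolution $u$ and every supersolution $v$ of \eqref{eq} satisfy $u\le v$ in $\R^d$.
\item[(ii)] No linear equation
\begin{equation}\label{linear}
c(x)U-a\,D^2U\,e(x)\cdot e(x)-\I_K[U]=0\quad\text{in }\R^d,
\end{equation}
with $c\ge1$ continuous, $a\ge0$ constant and $e$ a smooth unit vector field, has a smooth positive solution in $L^1_g$.
\item[(iii)] (K$_\infty$) holds and, if $d\ge2$, (K$_0$) holds.
\end{enumerate}
\end{thm}

In (i), all that is asked of $u$ and $v$ at infinity is $u^+,v^-\in L^1_g$. The next result needs neither (A5) nor a lower bound on the jumps.

\begin{thm}\label{second}
Assume (A1)--(A4). Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}. Then $u\le v$ in each of the following cases.
\begin{enumerate}
\item[(a)] $u-v\le Ce^{h(|x|)}$, where $h:[0,\infty)\to[1,\infty)$ is concave, $h(r)/r\to0$, and $\int_{|z|\ge1}e^{h(\bar c|z|)}\mu(dz)<\infty$.
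\item[(b)] $\nu_x\le\Lambda K\,dy$ outside $B$ for all $x$, where $K$ satisfies (K2) and (K$_\infty$), and $(u-v)^+$ belongs to $L^1_g$ and is $O(e^{\xi|x|})$ for every $\xi>0$.
\end{enumerate}
\end{thm}

The choice $h\equiv1$ recovers \cite[Theorem~3]{BI} under (A3-1).

\subsection{Proof of Theorem~\ref{second}}

\begin{lem}\label{PL}
Assume (A1). Let $w$ satisfy \eqref{ext} and $w=O(e^{\xi|x|})$ for every $\xi>0$. Suppose that there are $s_n>0$ and $0<\xi_n\to0$ such that, with $j=j(x,z)$, both
\begin{align*}
a_n(x)&=\int_{|z|\ge1,\,|j|<s_n}(e^{\xi_n|j|}-1)\,\mu(dz),\\
b_n(x)&=e^{-\xi_n|x|}\int_{|z|\ge1,\,|j|\ge s_n}w(x+j)\,\mu(dz)
\end{align*}
tend to $0$ uniformly in $x$. Then $w=0$.
\end{lem}

\begin{proof}
Otherwise $m_0=\sup we^{-\langle x\rangle}>0$. Take $n$ with $\xi_n\le1$, and let $\Phi=e^{\xi_n\langle x\rangle}$. The function $w/\Phi$ attains its maximum $m\ge m_0$ at some point $x$, and $w(x)\ge m_0e^{\xi_n|x|}$. We have
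\[
|\nabla\Phi|+\|D^2\Phi\|\le3\xi_n\Phi,\qquad\Phi(x+y)\le\Phi(x)e^{\xi_n|y|}.
\]
We bound $w(x+j)$ by $m\Phi(x+j)$ when $|z|<1$ or $|j|<s_n$, and obtain
\[
\I[x,m\nabla\Phi(x),w]\le w(x)\big(C\xi_n+a_n(x)+b_n(x)/m_0\big).
\]
Then \eqref{ext} with $\phi=m\Phi$ gives $\gamma\le C\xi_n+L\big(a_n(x)+b_n(x)/m_0\big)$, which is false for large $n$.
\end{proof}

The next lemma selects the good scales. We write $g'$ for the right derivative.

\begin{lem}\label{scales}
Under (K2) and (K$_\infty$), there are $s_n\to\infty$ and $0<\xi_n\to0$ such that $g'(s_n)\le\xi_n$ and
\[
\int_{1\le|y|<s_n}(e^{\xi_n|y|}-1)e^{-g(|y|)}\,dy\to0.
\]
\end{lem}

\begin{proof}
Suppose first that $s_ng'(s_n)\le A$ for some $A>0$ and some $s_n\to\infty$. Take $\xi_n=A/s_n$. The integrand is bounded by $e^Ae^{-g}$, and dominated convergence applies.

Otherwise $sg'(s)\to\infty$. For a suitable $C_0$, the function
\[
f(t)=g(t)-(d+1)\log t+C_0
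\]
is then at least $1$ on $[1,\infty)$, and $f(t)/t\to0$. For $n\ge2$, let $s_n$ be the first $t\ge1$ with $f(t)=t/n$. Then $s_n\ge n$ and $f(t)\ge t/n$ on $[1,s_n]$. So the left derivative of $f$ at $s_n$ is at most $1/n$, and by concavity
\[
g'(s_n)\le\xi_n:=\frac1n+\frac{d+1}{s_n}.
\]
For $1\le t\le s_n$ we have $\xi_nt\le f(t)+d+1$, hence $e^{\xi_nt-g(t)}\le Ct^{-d-1}$. Dominated convergence applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\eta>0$ and let $w$ be as in Proposition~\ref{lin}. It is enough to check the hypotheses of Lemma~\ref{PL}: then $u-v\le\eta/\gamma$, and $\eta$ is arbitrary.

(a) Take $s_n=n$ and $\xi_n=h(n)/n$. By concavity, $\xi_nt\le h(t)$ for $t\le n$, and $h(t+r)\le h(t)+\xi_nr$ for $t\ge n$, $r\ge0$. Hence
\[
a_n\le\int_{|z|\ge1}\big(e^{\min(\xi_n\bar c|z|,\,h(\bar c|z|))}-1\big)\,\mu(dz),\qquad b_n\le C\int_{|z|\ge n/\bar c}e^{h(\bar c|z|)}\,\mu(dz).
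\]
Both tend to $0$ by dominated convergence.

(b) Take $s_n,\xi_n$ from Lemma~\ref{scales}. Then
\[
a_n\le(e^{\xi_n}-1)\,\mu(\R^d\setminus B)+C\int_{1\le|y|<s_n}(e^{\xi_n|y|}-1)e^{-g(|y|)}\,dy\to0.
\]
For $|y|\ge s_n$, concavity gives $g(|x+y|)\le g(|y|)+\xi_n|x|$. Splitting according to whether $|x+y|<S$, we get
\[
b_n\le C\sup_{B_S}w\int_{|y|\ge s_n}e^{-g(|y|)}\,dy+C\int_{|y|\ge S}w(y)e^{-g(|y|)}\,dy.
\]
We let $n\to\infty$ and then $S\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{(iii) implies (i).} The function $w$ of Proposition~\ref{lin} belongs to $L^1_g$. By Proposition~\ref{lmp} and \eqref{sub}, $w(x)\le Ce^{g(|x|)}$, and $g(r)=o(r)$ by (K$_\infty$). So Theorem~\ref{second}(b) applies.

\medskip
\emph{(i) implies (ii).} Equation \eqref{linear} satisfies (A1)--(A5) and (K1), and $0$ is a solution.

\medskip
\emph{(ii) implies (iii).} If $U\in\C$ is smooth, then $\I_K[U]$ is continuous. So, assuming that (iii) fails, it suffices to find $a$, $e$ and a smooth positive $U\in L^1_g$ with
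\begin{equation}\label{goal}
a\,D^2U\,e\cdot e+\I_K[U]\ge U.
\end{equation}
We then define $c$ as the left-hand side divided by $U$.

If (K$_\infty$) fails for some $\xi>0$, take $U=e^{\xi x_1}$, $e=e_1$ and $a=\xi^{-2}$. Convexity and the symmetry of $K$ give $\I_K[U]\ge0$, and \eqref{goal} follows.

Suppose now that $d\ge2$ and that (K$_0$) fails. We construct a function that concentrates on a half-line. Let
\[
H_1(r)=\int_B\frac{|y|^2}{r^2+|y|^2}K(y)\,dy,\qquad\beta(r)=r\sqrt{H_1(r)}.
\]
The function $H_1$ is smooth and decreasing, and $H_1\le H\le CH_1$ on $(0,1]$. The function $\beta$ is increasing, $\beta^2\le c_0:=\int_B|y|^2K\,dy$, and $0\le\beta'\le\beta/r$. Since $\int_0^1dr/\beta=\infty$, the solution of
\[
\delta'(t)=-\beta(\delta(t)),\qquad\delta(0)=1,
\]
is defined and positive on $\R$. It satisfies $0\le\delta''\le\delta H_1(\delta)$. For $x=(t,x')\in\R\times\R^{d-1}$, set
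\[
\rho=\big(\delta(t)^2+|x'|^2\big)^{1/2},\qquad\bar\rho=\min(\rho,1),\qquad U=\theta(\rho),\qquad\theta(\rho)=\rho^{-1/2}e^{-\rho}.
\]
Then $U$ is smooth and $0<U\le|x'|^{-1/2}$. This bound shows that $U\in L^1_g$, because $d-1\ge1$.

Let $\alpha=\sqrt{H_1(\delta(t))}$, $V=(1,-\alpha x')$ and $e=V/|V|$. The derivative of the map $x\mapsto(\delta(t),x')$ in the direction $V$ is $-\alpha(\delta,x')$. Since $\theta'<0$ and $\delta\delta''\le\alpha^2\rho^2$,
\[
D^2U\,V\cdot V=\alpha^2\rho^2\theta''+\theta'\frac{\delta\delta''}\rho\ge\alpha^2(\rho^2\theta''+\rho\theta')=\alpha^2\Big(\frac14+\rho^2\Big)U.
\]
Moreover $|V|^2/\alpha^2=1/H_1(\delta)+|x'|^2\le(1+c_0)/H_1(\rho)$. As $\rho^2H_1(\rho)$ is increasing, we obtain
\begin{equation}\label{conv}
D^2U\,e\cdot e\ge\frac{(\frac14+\rho^2)H_1(\rho)}{1+c_0}\,U\ge c_1H_1(\bar\rho)\,U,\qquad c_1>0.
\end{equation}

On the other hand, $\delta'$ and $\delta\delta''$ are bounded. So $|\nabla\rho|\le C$ and $\|D^2\rho\|\le C/\rho$, whence $\|D^2U\|\le CU/\bar\rho^2$. On a ball of radius $c_2\bar\rho(x)$ around $x$, with $c_2$ small, both $U$ and $\bar\rho$ are comparable to their values at $x$. Using Taylor's formula in this ball and $U>0$ outside it, we get
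\[
U(x+y)+U(x-y)-2U(x)\ge-CU(x)\min\big(1,|y|^2/\bar\rho^2\big).
\]
Hence $\I_K[U]\ge-CH(\bar\rho)U\ge-CH_1(\bar\rho)U$. Together with \eqref{conv} and $H_1(\bar\rho)\ge H_1(1)$, this gives \eqref{goal} for large $a$. \qed

\subsection{Discussion of the assumptions}

It is natural to ask whether Theorem~\ref{main} holds for all profiles. It does not, and the bounded factor allowed in (K2) cannot be replaced by any divergent one. That an irregular L\'evy measure can produce unexpected solutions was shown, for Liouville's theorem, in \cite{GK}.

\begin{prop}\label{cliff}
Let $0<\sigma<2$ and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are a profile $K$ with $K_\sigma/\omega\le K\le K_\sigma$ that satisfies (K$_\infty$) and (K$_0$), a continuous $c\ge1$, and a smooth positive $U\in\C$ of polynomial growth such that $cU-\I_K[U]=0$.
\end{prop}

\begin{proof}
We may assume that $\omega(r)\le1+r$. Then any profile between $K_\sigma/\omega$ and $K_\sigma$ satisfies (K$_\infty$) and (K$_0$). Let $U_0=e^{-\langle x\rangle}$, and let $\chi\ge0$ be smooth, supported in $B$, with integral $1$. For every such profile, and a fixed $C_0$,
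\[
\I_K[U_0]\ge-C_0U_0,\qquad\I_K[\chi]\ge-C_0,\qquad\I_K[\chi](x)\ge K(|x|+1)\ \text{ if }|x|\ge1.
\]
Choose $M_1\ge1$ such that $M_1K_\sigma(r+1)/(r+2)\ge(C_0+1)e^{-r}$ for $r\ge1$. Put $C_1=2C_0+1+\|\chi\|_\infty$, $x_1=0$ and $t_0'=4$. Given $M_k$, $x_k$ and $t'_{k-1}$, choose $t_k>t'_{k-1}$ with $\omega(t_k)\ge2^kM_k$, and define $t_k'$, $M_{k+1}$, $x_{k+1}$ by
\[
K_\sigma(t_k')=\frac{K_\sigma(t_k)}{2^kM_k},\qquad M_{k+1}=\frac{C_1M_k}{K_\sigma(t_k)},\qquad x_{k+1}=x_k+(t_k-2)e_1.
\]
Let $K=K_\sigma(t_k')$ on each $(t_k,t_k']$ and $K=K_\sigma$ elsewhere. This is a profile with the required bounds. Set
\[
U=U_0+\sum_{k\ge1}M_k\,\chi(\cdot-x_k).
\]
It has polynomial growth, because $M_{k+1}\le C_1(1+t_k)t_k^{d+\sigma}$ and $|x_{k+1}|\ge t_k-2$.

If $|x|\le|x_k|-4$, the ball $B(x_{k+1},1)$ is at distance more than $t_k$ from $x$. The corresponding term of $U$ then contributes at most $M_{k+1}K_\sigma(t_k')=C_12^{-k}$ to $\int U(x+y)K(y)\,dy$. Hence $U\in\C$.

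The balls $B(x_k,1)$ are disjoint. Outside their union, $\I_K[U]\ge U$ by the choice of $M_1$. For $x\in B(x_k,1)$ we have $|x-x_{k+1}|+1\le t_k$, so
\[
\I_K[U](x)\ge-C_0-C_0M_k+M_{k+1}K_\sigma(t_k)\ge(1+\|\chi\|_\infty)M_k\ge U(x).
\]
We take $c=\I_K[U]/U$.
\end{proof}

We do not have a criterion for profiles that violate (K2). Proposition~\ref{cliff} shows that it would have to depend on their fine structure, and not only on their order of magnitude.

\medskip
Assumption (A5) cannot be dropped from Theorem~\ref{main} when $d\ge2$. Indeed, carry out the construction leading to \eqref{conv} with a bounded profile, for which (K$_0$) fails. The resulting $U$ lies in every $L^1_g$ and satisfies $D^2U\,e\cdot e\ge c_1H_1(1)U$. So it solves a linear equation that satisfies (A2)--(A4) and does not involve the nonlocal term.

Nor can (A3) and (A4) be replaced by the alternative condition (A3-2) of \cite{BI}, which allows superlinear growth in the gradient. If $1<q<\sigma$ and $m(q-1)>q$, then $\langle x\rangle^q-C$ is, for large $C$, a subsolution of $u-|\nabla u|^m-\I_{K_\sigma}[u]=0$, while $0$ is a solution.

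Finally, suppose that $\mu$ has an exponential moment. Theorem~\ref{second}(a) then applies as soon as $u-v\le e^{C_\xi+\xi|x|}$ for every $\xi>0$, with $C_\xi\ge1$: take $h(r)=\inf_{\xi>0}(C_\xi+\xi r)$. The solutions $e^{\xi x_1}$ of \eqref{linear} show that no positive exponential rate is admissible for all $F$.

\end{document}
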